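\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pf}{\mathrm{pf}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\sExt}{\mathcal{E}\kern -0.25ex{\mathit{xt}}}
\newcommand{\sEnd}{\mathcal{E}\kern -0.25ex{\mathit{nd}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
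\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\def\p#1{{\bP^{#1}}}

\title{The size of Steiner pfaffian representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antonelli and Casnati proved that the equation of a smooth complex surface of degree $d$ in $\p3$ is the pfaffian of a skew--symmetric morphism $\cF(-1)\to\cF^\vee$, where $\cF$ is a Steiner bundle of rank at most about $10d^3/3$, and they asked for the best bounds on this rank. We show that its exact order of growth is $d^2$. For $d\ge7$ a single Steiner bundle of rank at most $d(d+13)/3$ works for all the surfaces of degree $d$, whatever their singularities. For $d\ge16$ the general surface requires rank larger than $2d+d^2/1000$. We also prove a quadratic lower bound for each fixed power of the equation, and we show that the general hypersurface of large degree in $\p5$ has no Steiner pfaffian representation.
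\end{abstract}

\maketitle

\section{Introduction}
An old problem in projective geometry asks which forms are determinants or pfaffians of matrices with linear entries. For complex surfaces in $\p3$ the answer is usually negative: the general surface of degree $d$ is a linear pfaffian if and only if $d\le15$ (see \cite[Proposition 7.6]{Bea}). Linear representations correspond to Ulrich sheaves (see \cite{Bea,E--S--W}). In \cite{An--Ca2} V. Antonelli and G. Casnati replace Ulrich sheaves with the instanton sheaves of \cite{An--Ca1}, and this leads them to the following more flexible notion.

We work over $\bC$. A {\em Steiner bundle} on $\p N$ is a vector bundle $\cF$ with a resolution
\begin{equation}
\label{seqSteiner}
0\longrightarrow\cO_{\p N}(-1)^{\oplus k}\longrightarrow\cO_{\p N}^{\oplus (s+k)}\longrightarrow\cF\longrightarrow0,
\end{equation}
so that $s=\rk(\cF)$ and $k=c_1(\cF)$.

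\begin{definition}
\label{dRepresentation}
Let $X\subseteq\p N$, $N\ge3$, be the hypersurface defined by a non--zero form $F$ of degree $d$.

A {\em Steiner $r$--representation} of $X$ is a morphism $\varphi\colon\cG(-1)\to\cF^\vee$ with $\det(\varphi)=F^r$, where $\cF$ and $\cG$ are Steiner bundles with the same rank $s$ and the same first Chern class $k$. We call $s$ its {\em size} and $k$ its {\em quantum number}: comparing degrees, $s=rd+2k$.

It is a {\em Steiner pfaffian representation} if $r=2$, $\cG=\cF$, the morphism $\varphi$ is skew--symmetric and $\pf(\varphi)=F$.
\end{definition}

The main existence result of Antonelli and Casnati (see \cite[Theorem 1.8 and Proposition 6.2]{An--Ca2}) states that each smooth surface $X\subseteq\p3$ of degree $d\ge5$ has a Steiner pfaffian representation whose size satisfies
\begin{equation}
\label{OldBound}
2d\le s\le\frac13\left(10d^3-39d^2+35d+12\right).
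\end{equation}
They also notice that $s\ge2d+2$ if $X$ is general and $d\ge16$, and they ask for the sharpest bounds in \cite[Question 6.3]{An--Ca2}. We know of no later improvement of either bound. Polarized varieties with no instanton bundle of small quantum number have recently been found in \cite{Ge--Lo}, but for a surface the obstruction used there requires $K_X^2>2c_2(X)$, which never holds in $\p3$ when $d\ge2$.

In this paper we answer the question up to a constant factor. For $d\ge5$ we set
\begin{equation}
\label{Sigma}
\sigma(d):=\frac{d(d+5+2\delta(d))}3,\qquad
\delta(d):=\left\lbrace\begin{array}{ll}
0\quad&\text{if $d\equiv0,1\pmod 3$, $d\ne6$,}\\
1\quad&\text{if $d\equiv5\pmod 6$,}\\
4\quad&\text{if $d\equiv2\pmod 6$,}\\
6\quad&\text{if $d=6$.}
\end{array}\right.
\end{equation}

\begin{theorem}
\label{tUpper}
Let $d\ge5$.

There is a Steiner bundle $\cF$ of rank $\sigma(d)$ on $\p3$ such that each form $F$ of degree $d$ is the pfaffian of a skew--symmetric morphism $\varphi_F\colon\cF(-1)\to\cF^\vee$. Moreover, the map $F\mapsto\varphi_F$ can be chosen affine--linear.
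\end{theorem}

Thus the bound drops from cubic to quadratic (e.g. from $10516$ to $112$ when $d=16$), the bundle does not depend on the surface, and the surface may be singular, reducible or non--reduced. Our main result is that the exponent $2$ cannot be lowered.

\begin{theorem}
\label{tLower}
Let $X\subseteq\p3$ be a general surface of degree $d\ge16$.

Each Steiner pfaffian representation of $X$ has size larger than $2d+d^2/1000$. Hence the minimal size $s(X)$ of such a representation satisfies
$$
2d+\frac{d^2}{1000}<s(X)\le\frac{d(d+13)}3.
$$
\end{theorem}

A direct count of parameters only gives a lower bound of order $d^{3/2}$. We do not determine the optimal coefficient of $d^2$. We do prove that, for $d\ge7$, the value $\sigma(d)$ is the exact minimum among the representations of a smooth surface whose cokernel extends to a vector bundle on $\p3$ (see Proposition \ref{pRestriction}).

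The order of growth remains the same if we give up skew--symmetry or pass to a fixed even power of $F$.

\begin{theorem}
\label{tPower}
Let $r\ge1$ and let $X\subseteq\p3$ be a general surface of degree $d\ge14r^2$.

Each Steiner $r$--representation of $X$ has size larger than $rd+d^2/(784r^4)$. If $r$ is even, then there is one of size $r\sigma(d)/2$.
\end{theorem}

Finally, \cite[Question 6.4]{An--Ca2} asks which smooth hypersurfaces in $\p4$ and $\p5$ have a Steiner pfaffian representation. Special cubic fourfolds are studied from this viewpoint in \cite{An--Ca2,C--F--G}. In arbitrary degree we obtain the following partial answer.

\begin{theorem}
\label{tFourfold}
Let $X\subseteq\p5$ be a smooth hypersurface of degree $d$.

The size $s$ of each Steiner pfaffian representation of $X$ satisfies
\begin{equation}
\label{BoundFourfold}
5\left(\frac sd-\frac{d^2+2}3\right)^2\le d^4-5d^2+9.
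\end{equation}
If $5(d^4-5d^2+9)$ is not a square, which is the case for all but finitely many $d$, then the general $X$ has no Steiner pfaffian representation.
\end{theorem}

In Section \ref{sGeneral} we fix the notation and collect some facts on cokernels and families of Steiner representations. In Section \ref{sUpper} we prove Theorem \ref{tUpper}, starting from the rank two bundles with natural cohomology of R. Hartshorne and A. Hirschowitz \cite{Ha--Hi}. The same bundles are used in \cite[Section 5]{E--S--W} for producing Ulrich bundles on Veronese threefolds.

Section \ref{sRegularity} contains the key step for the lower bounds. The regularity of an instanton sheaf is at most its quantum number $k$ (see \cite[Proposition 3.6]{An--Ca2}). We show that on a very general surface it is smaller than $\sqrt{8k}$, as long as $1\le k\le\binom d2$. In Section \ref{sLower} we combine this estimate with a first order deformation argument and we prove Theorems \ref{tLower} and \ref{tPower}. The idea of exploiting the generality of a hypersurface through the module $H^2_*(\cE\otimes\cE^\vee)$ and the exterior square of a resolution of $\cE$ comes from the work of N. Mohan Kumar, A.P. Rao and G.V. Ravindra on aCM bundles \cite{MK--R--R}. Theorem \ref{tFourfold} is proved in Section \ref{sFourfold}.

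\section{Notation and first results}
\label{sGeneral}
We denote by $S=\bigoplus S_t$ the homogeneous coordinate ring of $\p N$, and by $h$ the hyperplane class. A property holds for the {\em general} hypersurface if it holds on a non--empty Zariski open subset of $S_d$. A coherent sheaf $\cA$ on $\p N$ is {\em $m$--regular} if $h^i\big(\cA(m-i)\big)=0$ for $i\ge1$. In this case $\cA(m)$ is globally generated and $\cA$ is $(m+1)$--regular. The least such $m$ is $\reg(\cA)$. Derived tensor products and $\Ext$ groups are always taken over $\p N$, and $\hom$, $\ext^i$ denote the dimensions of $\Hom$, $\Ext^i$.

Let $\varphi$ be a Steiner $r$--representation of a surface $X\subseteq\p3$, with quantum number $k$. We have the exact sequence
\begin{equation}
\label{seqCoker}
0\longrightarrow\cG(-1)\stackrel{\varphi}\longrightarrow\cF^\vee\longrightarrow\cE\longrightarrow0.
\end{equation}
The sheaf $\cE$ is locally Cohen--Macaulay of pure dimension two and its support, as a set, is $X$. We do not assume that $F$ annihilates $\cE$. The transpose of $\varphi$ is a Steiner $r$--representation with the same quantum number, and its cokernel is $\cE^D:=\sExt^1\big(\cE,\cO_{\p3}(-1)\big)$. Serre duality on $\p3$ gives
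\begin{equation}
\label{Duality}
h^i\big(\cE(t)\big)=h^{2-i}\big(\cE^D(-t-3)\big).
\end{equation}
Sequences \eqref{seqSteiner} and \eqref{seqCoker} yield
\begin{equation}
\label{Instanton}
\begin{gathered}
h^0\big(\cE(-1)\big)=h^2\big(\cE(-2)\big)=0,\qquad h^1\big(\cE(-1)\big)=h^1\big(\cE(-2)\big)=k,\\
\chi(\cE(t))=rd\binom{t+2}2-k.
\end{gathered}
\end{equation}
In particular, $\cE$ and $\cE^D$ are $0$--regular when $k=0$.

\begin{lemma}
\label{lSkew}
Let $\varphi$ be a Steiner pfaffian representation of a smooth hypersurface $X\subseteq\p N$ of degree $d$.

Then $\cE:=\coker(\varphi)$ is a rank two vector bundle on $X$, and the differential of the pfaffian at $\varphi$ induces an isomorphism $(\wedge^2\cE)(1)\cong\cO_X(d)$.
\end{lemma}
\begin{proof}
Over the local ring of $\p N$ at $x\in X$, the form $\varphi$ is the orthogonal sum of an invertible block and of a block of size $2j>0$ with entries in the maximal ideal. Then $X$ has multiplicity at least $j$ at $x$, hence $j=1$ and the second block is $\left(\begin{smallmatrix}0&f\\-f&0\end{smallmatrix}\right)$ for a local equation $f$ of $X$. Thus $\cE$ is locally free of rank two on $X$, and the differential $(\wedge^2\cF^\vee)(1)\to\cO_{\p N}(d)$ of the pfaffian is surjective.

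The sheaf $(\wedge^2\cE)(1)$ is the cokernel of
\begin{equation}
\label{Action}
\cF\otimes\cF^\vee\longrightarrow(\wedge^2\cF^\vee)(1),\qquad\gamma\mapsto\gamma^\vee\varphi+\varphi\gamma,
\end{equation}
and the differential sends $\gamma^\vee\varphi+\varphi\gamma$ to $\mathrm{tr}(\gamma)F$. We obtain a surjection $(\wedge^2\cE)(1)\to\cO_X(d)$ of line bundles on $X$, which is necessarily an isomorphism.
\end{proof}

If $N=3$ in Lemma \ref{lSkew}, then
\begin{equation}
\label{ChiO}
\chi(\cO_X(t))=\binom{d+1}3+\frac d2(t+2)(t+2-d),
\end{equation}
and the Riemann--Roch theorem turns the equality $\chi(\cE(-1))=-k$ into
\begin{equation}
\label{Discriminant}
\Delta(\cE):=4c_2(\cE)-c_1(\cE)^2=2\binom{d+1}3+4k.
\end{equation}

\begin{lemma}
\label{lTensor}
If $\cA$ and $\cB$ are $m$--regular coherent sheaves on $\p N$, then
$$
\bH^i\big((\cA\Lotimes\cB)(2m-1)\big)=0,\qquad i\ge1.
$$
\end{lemma}
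\begin{proof}
The sheaf $\cA$ has a finite resolution whose $j^{\mathrm{th}}$ term is a direct sum of copies of $\cO_{\p N}(-m-j)$. Since $h^{i+j}\big(\cB(m-1-j)\big)=0$ for $i\ge1$ and $j\ge0$, the hypercohomology spectral sequence gives the statement.
\end{proof}

\begin{lemma}
\label{lFamily}
Fix $N$, $d$, $r$, $k$. Let $\Sigma\subseteq S_d$ be the set of non--zero forms having a Steiner $r$--representation (resp. a Steiner pfaffian representation) with quantum number $k$.

Then $\Sigma$ is constructible. If $N=3$, $d\ge4$ and $\Sigma$ is dense, then there are a family of such representations $\varphi_b$ of forms $F_b$, parameterized by a smooth variety $B$, and a point $o\in B$ with the following properties.
\begin{enumerate}
\item The surface $X=\{F_o=0\}$ is smooth and $\Pic(X)$ is generated by $\cO_X(1)$.
\item The differential $T_oB\to S_d$ of the map $b\mapsto F_b$ is surjective.
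\end{enumerate}
\end{lemma}
\begin{proof}
A representation is given by two $(s+k)\times k$ matrices $\alpha$, $\beta$ of linear forms, having rank $k$ at each point and presenting $\cF$, $\cG$, together with a square matrix $M$ of linear forms such that $\alpha^tM=0$ and $M\beta=0$. In the pfaffian case $\alpha=\beta$ and $M^t=-M$. Thus the quadruples $(\alpha,\beta,M,F)$ with $F\ne0$ and $\det(\varphi)=F^r$ (resp. $\pf(\varphi)=F$) form a scheme of finite type, whose image in $S_d$ is $\Sigma$.

If $\Sigma$ is dense, then an irreducible component of this scheme, with its reduced structure, dominates $S_d$. By generic smoothness it contains a non--empty open subset $B$ which is smooth over $S_d$. The image of $B$ is open, hence it contains a form satisfying (1) by the Noether--Lefschetz theorem.
\end{proof}

\section{Steiner pfaffian representations of all surfaces in $\p3$}
\label{sUpper}
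In this section we prove Theorem \ref{tUpper}. We first explain how one rank two bundle on $\p3$ yields a representation of each form of a given degree.

\begin{proposition}
\label{pConstruction}
Let $d\ge2$ and let $\cA$ be a rank two vector bundle on $\p3$ such that
$$
c_1(\cA)=d-1,\qquad h^0\big(\cA(-1)\big)=h^1\big(\cA\big)=h^2\big(\cA(-2)\big)=0.
$$

Then there are a Steiner bundle $\cF$ of rank $2\chi(\cA)-6\chi(\cA(-1))-2$ and an affine--linear map $F\mapsto\varphi_F$ from $S_d$ to $H^0\big((\wedge^2\cF^\vee)(1)\big)$ such that $\pf(\varphi_F)=F$. The cokernel of $\varphi_F$ is the restriction of $\cA$ to $\{F=0\}$.
\end{proposition}
\begin{proof}
Let $b:=h^1\big(\cA(-1)\big)$ and consider the universal extension
$$
0\longrightarrow\cA\longrightarrow\cB\longrightarrow\cO_{\p3}(1)^{\oplus b}\longrightarrow0.
$$
By construction $h^0\big(\cB(-1)\big)=h^1\big(\cB(-1)\big)=0$. Moreover, $h^2\big(\cB(-2)\big)=0$ and $h^3\big(\cB(-3)\big)=h^3\big(\cA(-3)\big)=h^0\big(\cA(-d)\big)=0$. Thus $\cB$ is $0$--regular and $\chi(\cB(-1))=0$, whence
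$$
b=-\chi(\cA(-1)),\qquad a:=h^0\big(\cB\big)=\chi(\cA)+4b.
$$
Let $\cK$ be the kernel of the evaluation $\cO_{\p3}^{\oplus a}\to\cB$, and $\cP$ the kernel of the induced surjection $\cO_{\p3}^{\oplus a}\to\cO_{\p3}(1)^{\oplus b}$. We have an exact sequence of vector bundles
\begin{equation}
\label{seqKPA}
0\longrightarrow\cK\stackrel{\iota}\longrightarrow\cP\longrightarrow\cA\longrightarrow0.
\end{equation}
The bundle $\cP^\vee$ is Steiner by definition. The sequence defining $\cK$ gives
$$
h^0\big(\cK\big)=h^1\big(\cK\big)=h^1\big(\cK(-1)\big)=h^2\big(\cK(-1)\big)=h^3\big(\cK(-2)\big)=0.
$$
These five vanishings are equivalent to $\cK(1)$ being a Steiner bundle (see \cite[Definition 1.1 and Corollary 4.3]{An--Ca2}). Hence
$$
\cF:=\cP^\vee\oplus\cK(1)
$$
is a Steiner bundle. Its rank is $2(a-b)-2$, which is the number in the statement.

We claim that the natural map
\begin{equation}
\label{Wedge}
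H^0\big((\wedge^2\cP)(1)\big)\longrightarrow H^0\big((\wedge^2\cA)(1)\big)\cong S_d
\end{equation}
is surjective. Sequence \eqref{seqKPA} induces the exact sequence
$$
0\longrightarrow \mathrm{Sym}^2\cK\longrightarrow\cK\otimes\cP\longrightarrow\wedge^2\cP\longrightarrow\wedge^2\cA\longrightarrow0,
$$
so it suffices to check that $h^1\big(\cK(1)\otimes\cP\big)=h^2\big(\cK(1)\otimes\cK\big)=0$. Tensoring the resolution \eqref{seqSteiner} of $\cK(1)$ by $\cP$ and by $\cK$, we are reduced to
$$
h^1\big(\cP\big)=h^2\big(\cP(-1)\big)=h^2\big(\cK\big)=h^3\big(\cK(-1)\big)=0.
$$
The first vanishing follows from $h^1\big(\cK\big)=h^1\big(\cA\big)=0$, the second one from the definition of $\cP$, and the last two from the resolution of $\cK(1)$. The claim is proved.

Choose a linear section $F\mapsto\omega_F$ of the map \eqref{Wedge} and set
$$
\varphi_F:=\begin{pmatrix}\omega_F&\iota\\-\iota^\vee&0\end{pmatrix}\colon\cP^\vee(-1)\oplus\cK\longrightarrow\cP\oplus\cK^\vee(-1).
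$$
This is a skew--symmetric morphism $\cF(-1)\to\cF^\vee$. Trivialize $\cO_{\p3}(1)$ locally and let $e_1,\dots,e_n$ be a local basis of $\cK$. As a section of $\wedge^2\cF^\vee$ we have $\varphi_F=\omega_F+\sum e_i\wedge e_i^\vee$, hence
$$
\frac{\varphi_F^{\wedge(n+1)}}{(n+1)!}=\omega_F\wedge e_1\wedge e_1^\vee\wedge\dots\wedge e_n\wedge e_n^\vee.
$$
Therefore $\pf(\varphi_F)$ is the image of $\omega_F$ in $(\wedge^2\cA)(1)$, i.e. it is $F$. Finally, $\iota^\vee$ is surjective with kernel $\cA^\vee(-1)\cong\cA(-d)$, so $\coker(\varphi_F)$ is the cokernel of the morphism $\cA(-d)\to\cA$ induced by $\omega_F$. Up to sign, this is the multiplication by $F$.
\end{proof}

A bundle on $\p3$ has {\em natural cohomology} if each of its twists has at most one non--zero cohomology group.

\begin{theorem}
\label{tHH}
There is a rank two vector bundle on $\p3$ with natural cohomology and Chern classes $c_1$, $c_2$ if either $c_1=0$ and $c_2\ge1$, or $c_1=-1$ and $c_2\ge6$ is even.
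\end{theorem}
\begin{proof}
See \cite[Theorem 0.1]{Ha--Hi}.
\end{proof}

If $\cA$ is a rank two bundle on $\p3$ with $c_1(\cA)=d-1$, we define the integer $\delta$ by $3c_2(\cA)=d(d-1)+\delta$. The Riemann--Roch theorem then reads
\begin{equation}
\label{ChiA}
\chi(\cA(t))=\frac16(2t+d+3)\big((t+1)(t+d+2)-\delta\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{tUpper}]
Let $\delta:=\delta(d)$ be as in \eqref{Sigma} and set
$$
(c_1,c_2):=\left\lbrace\begin{array}{ll}
\big(0,\ ((d-1)(d+3)+4\delta)/12\big)\quad&\text{if $d$ is odd,}\\[2pt]
\big(-1,\ (d(d+2)+4\delta)/12\big)\quad&\text{if $d$ is even.}
\end{array}\right.
$$
In the former case $c_2$ is a positive integer. In the latter it is an even integer and $c_2\ge6$. Let $\cA_0$ be a bundle given by Theorem \ref{tHH} and $\cA:=\cA_0(\lfloor d/2\rfloor)$. Then $c_1(\cA)=d-1$ and $3c_2(\cA)=d(d-1)+\delta$. Since $0\le\delta\le d+2$, equality \eqref{ChiA} gives
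$$
\chi(\cA)=\frac{(d+3)(d+2-\delta)}6\ge0,\qquad\chi(\cA(-1))=-\frac{(d+1)\delta}6\le0,\qquad\chi(\cA(-2))<0.
$$
As $\cA$ has natural cohomology, $h^1\big(\cA\big)=h^0\big(\cA(-1)\big)=h^2\big(\cA(-2)\big)=0$. Thus Proposition \ref{pConstruction} applies, and
$$
\rk(\cF)=\frac{(d+3)(d+2-\delta)}3+(d+1)\delta-2=\sigma(d).\qedhere
$$
\end{proof}

No other rank two bundle on $\p3$ gives a better result.

\begin{proposition}
\label{pRestriction}
Let $X\subseteq\p3$ be a smooth surface of degree $d\ge7$.

If the cokernel $\cE$ of a Steiner pfaffian representation of $X$ of size $s$ is the restriction of a vector bundle $\cA$ on $\p3$, then $s\ge\sigma(d)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lSkew} the bundle $\cA$ has rank two and $c_1(\cA)=d-1$. Equalities \eqref{Instanton} and \eqref{ChiA} give
$$
k=\chi(\cA(-1-d))-\chi(\cA(-1))=\frac{d(d-1+2\delta)}6,
$$
hence $s=d(d+5+2\delta)/3$. Since $h^0\big(\cE(t)\big)=0$ for $t\le-1$, we have $h^0\big(\cA(t-d)\big)=h^0\big(\cA(t)\big)$ and $h^1\big(\cA(t-d)\big)\le h^1\big(\cA(t)\big)$ in the same range. In particular $h^0\big(\cA(-1)\big)=0$, so $\cA$ is stable. By the Grauert--M\"ulich theorem (see \cite[Chapter II, Section 2]{O--S--S}) its splitting type on a general line is balanced, hence the restriction of $\cA(-1-d)$ to a general plane has no sections. It follows that
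$$
h^2\big(\cA(-1)\big)=h^1\big(\cA(-2-d)\big)\le h^1\big(\cA(-1-d)\big)\le h^1\big(\cA(-1)\big).
$$
Thus $\chi(\cA(-1))\le0$, i.e. $\delta\ge0$. Finally, $c_2(\cA)$ is an integer and $c_1(\cA)c_2(\cA)$ is even, which forces $\delta\ge\delta(d)$.
\end{proof}

\section{The regularity of the cokernel}
\label{sRegularity}
In this section we bound the regularity of the cokernel of a Steiner representation on a surface whose curves are all complete intersections. We will show that in sufficiently negative twists each non--zero form of a suitable degree acts injectively on the first cohomology, and that the target is too small for this to happen unless the source vanishes.

\begin{proposition}
\label{pRegularity}
Let $X\subseteq\p3$ be a smooth surface of degree $d$ such that $\Pic(X)$ is generated by $\cO_X(1)$.

If $\cE$ is the cokernel of a Steiner $r$--representation of $X$ with quantum number $1\le k\le\binom d2$, then
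$$
\reg(\cE)\le\sqrt{8k-7}.
$$
\end{proposition}
\begin{proof}
Let $q$ be the positive integer such that $\binom q2<k\le\binom{q+1}2$. Then $q<d$ and $(2q-1)^2=8\binom q2+1\le8k-7$. We prove that $\cE$ is $(2q-1)$--regular.

If $D\subseteq\p3$ is a surface of degree $e$ not containing $X$, then its equation is a non--zero divisor on $\cE$. Hence we have the exact sequence
\begin{equation}
\label{seqD}
0\longrightarrow\cE(-e)\longrightarrow\cE\longrightarrow\cE_D\longrightarrow0,
\end{equation}
where $\cE_D$ is locally Cohen--Macaulay of pure dimension one.

\smallskip
\noindent{\it Step 1.} Let $H$ be a plane such that $C:=X\cap H$ is smooth, and set $a_j:=h^0\big(\cE_H(-1-j)\big)$ for $j\ge0$. We show that
\begin{equation}
\label{BoundA}
a_j\le\binom{q+1-j}2,\qquad0\le j\le q.
\end{equation}
We use a form of the classical uniform position argument. Let $K$ be the function field of the plane dual to $H$ and let $L\subseteq H_K$ be the generic line. The scheme $\Gamma:=C_K\cap L$ is the generic fibre of the incidence variety of points of $C$ and lines of $H$, which is integral. Thus $\Gamma$ is a single closed point of degree $d\ge2$ over $K$. The restriction of $\cE_H\otimes K$ to $L$ has finite length and is supported at $\Gamma$. Let $W$ be its space of sections, and let $x,y$ be homogeneous coordinates on $L$ defined over $K$. Since $x$ does not vanish at $\Gamma$, we can use it for trivializing all the twists. Then $W$ is a $K[y/x]$--module, and each of its composition factors has dimension $d$ over $K$.

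Let $W_j\subseteq W$ be the image of $H^0\big(\cE_H(-1-j)\big)\otimes K$. Its dimension is $w_j:=a_j-a_{j+1}$, and
$$
W_{j+1}+\frac yxW_{j+1}\subseteq W_j.
$$
Hence $w_{j+1}\le w_j$. If equality holds, then $W_j$ is a $K[y/x]$--submodule of $W$, so $d$ divides $w_j$. We deduce that
\begin{equation}
\label{Decrease}
0<w_j<d\quad\Longrightarrow\quad w_{j+1}<w_j.
\end{equation}

Sequence \eqref{seqD} and equalities \eqref{Instanton} give $a_0\le k\le\binom{q+1}2$. Assume that $a_j\le\binom{p+1}2$, where $p:=q-j\ge1$. If $w_j\ge p$, then $a_{j+1}=a_j-w_j\le\binom p2$. If $w_j\le p-1$, then \eqref{Decrease} and the vanishing of $a_i$ for $i\gg0$ yield
$$
a_{j+1}\le a_j=\sum_{i\ge j}w_i\le(p-1)+(p-2)+\dots+1=\binom p2.
$$
Inequality \eqref{BoundA} follows by induction.

\smallskip
\noindent{\it Step 2.} Sequence \eqref{seqD} for $D=H$ gives $h^1\big(\cE(-2-j)\big)\le h^1\big(\cE(-1-j)\big)+a_j$. Since $h^1\big(\cE(-2)\big)=k\le\binom{q+1}2$, we obtain
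\begin{equation}
\label{BoundH1}
h^1\big(\cE(-1-e)\big)\le\sum_{j=0}^{e-1}\binom{q+1-j}2=\dim S_{q-1}-\dim S_{q-1-e}
\end{equation}
for $1\le e\le q$.

\smallskip
\noindent{\it Step 3.} Let $g\in S$ be an irreducible form of degree $e\le q$ and $D:=\{g=0\}$. We show that
\begin{equation}
\label{VanishingD}
h^0\big(\cE_D(-t)\big)=0,\qquad t\ge q+1.
\end{equation}
It suffices to deal with $t=q+1$. The ring $S/(F)$ is factorial, because it is normal and $\Pic(X)$ is generated by $\cO_X(1)$. It agrees with $S$ in degrees smaller than $d$, hence $g$ remains irreducible in it, and the ideal $(F,g)$ is prime. By purity, the support of a non--zero section of $\cE_D(-q-1)$ is the whole integral curve $X\cap D$, so its annihilator in $S$ is contained in $(F,g)$. Since $q<d$, the existence of such a section would imply
$$
h^0\big(\cE_D(-1)\big)\ge\dim\big(S/(F,g)\big)_q=\dim\big(S/(g)\big)_q.
$$
On the other hand, $h^0\big(\cE(-1)\big)=0$, so sequence \eqref{seqD} and inequality \eqref{BoundH1} give
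$$
h^0\big(\cE_D(-1)\big)\le h^1\big(\cE(-1-e)\big)\le\dim\big(S/(g)\big)_{q-1}.
$$
This is a contradiction, because the Hilbert function of $S/(g)$ is strictly increasing.

\smallskip
\noindent{\it Step 4.} By \eqref{VanishingD}, the multiplication $H^1\big(\cE(-t-e)\big)\to H^1\big(\cE(-t)\big)$ by an irreducible form of degree $e\le q$ is injective for $t\ge q+1$. Factoring into irreducible forms, we deduce that each non--zero $g\in S_q$ induces an injective map
$$
H^1\big(\cE(-2q-1)\big)\longrightarrow H^1\big(\cE(-q-1)\big).
$$
If the space on the left contained an element $\xi\ne0$, then $g\mapsto g\xi$ would embed $S_q$ in the space on the right. The latter has dimension at most $\dim S_{q-1}$ by inequality \eqref{BoundH1}. We conclude that $h^1\big(\cE(-2q-1)\big)=0$.

The same argument applies to $\cE^D$. Thus equality \eqref{Duality} gives
$$
h^1\big(\cE(2q-2)\big)=h^1\big(\cE^D(-2q-1)\big)=0,\qquad h^2\big(\cE(2q-3)\big)=h^0\big(\cE^D(-2q)\big)=0,
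$$
i.e. $\cE$ is $(2q-1)$--regular.
\end{proof}

\section{Steiner representations of general surfaces in $\p3$}
\label{sLower}
In this section we prove Theorems \ref{tLower} and \ref{tPower}. In both cases we show that a cokernel which deforms with the surface has regularity at least linear in $d$, and then we apply Proposition \ref{pRegularity}. We start with the pfaffian case.

\begin{proposition}
\label{pPfaffian}
Let $(B,o)$ be a family of Steiner pfaffian representations of surfaces of degree $d$, with quantum number $k$, satisfying properties (1) and (2) of Lemma \ref{lFamily}.

If $\cE:=\coker(\varphi_o)$ is $m$--regular for an integer $1\le m\le d/4$, then
$$
\binom{d+1}3\le3dm(d-2m)+4k.
$$
\end{proposition}
\begin{proof}
We write $\varphi\colon\cF(-1)\to\cF^\vee$ and $F$ instead of $\varphi_o$ and $F_o$. Regard $\varphi$ as a complex in degrees $-1,0$. Its exterior square, twisted by $\cO_{\p3}(1)$, is the complex
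$$
\cC^\bullet:\qquad(\mathrm{Sym}^2\cF)(-1)\longrightarrow\cF\otimes\cF^\vee\longrightarrow(\wedge^2\cF^\vee)(1)
$$
in degrees $-2,-1,0$, whose last differential is the map \eqref{Action} up to sign. It is a direct summand of $(\cE\Lotimes\cE)(1)$.

Since $\cE$ is locally free on $X$, the cohomology sheaves of $\cE\Lotimes\cE$ are $\cE\otimes\cE$ in degree $0$ and $(\cE\otimes\cE)(-d)$ in degree $-1$. Locally $\varphi$ is homotopy equivalent to the multiplication by an equation $f$ of $X$ on a free module $V$ of rank two. The exterior square of the latter complex is the exact sequence $\mathrm{Sym}^2V\to V\otimes V\to\wedge^2V$ with both maps multiplied by $f$. Hence the summand $\cC^\bullet$ picks out the skew--symmetric tensors in degree $0$ and the symmetric ones in degree $-1$. Taking Lemma \ref{lSkew} into account, its non--zero cohomology sheaves are
$$
\mathcal H^0(\cC^\bullet)\cong\cO_X(d),\qquad\mathcal H^{-1}(\cC^\bullet)\cong(\mathrm{Sym}^2\cE)(1-d)\cong\sEnd_0(\cE),
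$$
where $\sEnd_0(\cE)$ is the bundle of traceless endomorphisms. We obtain exact sequences
\begin{equation}
\label{seqHyper}
\bH^0\big(\cC^\bullet(t)\big)\stackrel{\rho_t}\longrightarrow H^0\big(\cO_X(d+t)\big)\longrightarrow H^2\big(\sEnd_0(\cE)(t)\big)\longrightarrow\bH^1\big(\cC^\bullet(t)\big),
\end{equation}
which are compatible with the multiplication by forms.

We claim that $\rho_0$ is surjective. Let $G\in S_d$. By property (2) there is a deformation $(\cF_\varepsilon,\varphi_\varepsilon)$ of $(\cF,\varphi)$ over $\bC[\varepsilon]/(\varepsilon^2)$ with $\pf(\varphi_\varepsilon)=F+\varepsilon G$. On an affine open covering $\{U_i\}$ of $\p3$ choose isomorphisms $\tau_i\colon\cF[\varepsilon]\vert_{U_i}\to\cF_\varepsilon\vert_{U_i}$ which are the identity modulo $\varepsilon$, and write
$$
\tau_j=\tau_i(1+\varepsilon\gamma_{ij}),\qquad\tau_i^\vee\varphi_\varepsilon\tau_i=\varphi+\varepsilon\psi_i.
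$$
Then $(\gamma_{ij})$ is a \v Cech cocycle and $\psi_j-\psi_i=\gamma_{ij}^\vee\varphi+\varphi\gamma_{ij}$, so these data define a class in $\bH^0\big(\cC^\bullet\big)$. On $U_i$ its image via $\rho_0$ is the differential of the pfaffian evaluated at $\psi_i$, taken modulo $F$. Since $\pf(\varphi+\varepsilon\psi_i)=(1+\varepsilon u_i)(F+\varepsilon G)$ for some regular function $u_i$, this image is the restriction of $G$ to $X$. The claim is proved.

It follows that $\rho_t$ is surjective for each $t\ge0$. Moreover, $\bH^1\big(\cC^\bullet(2m-2)\big)=0$ by Lemma \ref{lTensor}. Thus sequence \eqref{seqHyper} and Serre duality on $X$ give
$$
h^0\big(\sEnd_0(\cE)(d-2m-2)\big)=h^2\big(\sEnd_0(\cE)(2m-2)\big)=0.
$$
We have $2m-2\le d-2m-2$, hence $h^0\big(\sEnd_0(\cE)(2m-2)\big)=0$ too. Equalities \eqref{ChiO} and \eqref{Discriminant} now yield
\begin{align*}
0\ge\chi(\sEnd_0(\cE)(2m-2))&=3\chi(\cO_X(2m-2))-\Delta(\cE)\\
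&=\binom{d+1}3-3dm(d-2m)-4k,
\end{align*}
which is the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tLower}]
The upper bound follows from Theorem \ref{tUpper}. For the lower bound it suffices to show that the set $\Sigma$ of Lemma \ref{lFamily}, in the pfaffian case, is not dense for any of the finitely many $k$ with $2k\le d^2/1000$. Assume that it is dense for one of them, and let $(B,o)$ and $\cE$ be as in Proposition \ref{pPfaffian}.

If $k=0$, then we can take $m=1$ in that proposition. We obtain $d^2-18d+35\le0$, which is false for $d\ge16$.

If $k\ge1$, then $d\ge45$ and $k\le\binom d2$. By Proposition \ref{pRegularity} the sheaf $\cE$ is $m$--regular for an integer $m$ such that
$$
1\le m<\sqrt{8k}\le\frac d{\sqrt{250}}<\frac d4.
$$
The function $m(d-2m)$ is increasing for $m\le d/4$, hence Proposition \ref{pPfaffian} gives
$$
\frac{d^3-d}6\le\left(\frac3{\sqrt{250}}-\frac6{250}\right)d^3+\frac{d^2}{500}<0.166\,d^3+\frac{d^2}{500}.
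$$
It follows that $d^2<3d+250$, which is false for $d\ge45$.
\end{proof}

\begin{remark}
For $k=0$ the argument above returns exactly the sharp bound $d\le15$ of \cite[Proposition 7.6]{Bea}.
\end{remark}

Without skew--symmetry the cokernel need not be a sheaf of $\cO_X$--modules, so we count its deformations on $\p3$. For $k=0$ this amounts to the usual count of parameters for matrices of linear forms (see \cite{Bea}, and \cite{B--E--S} for lower bounds on the rank of Ulrich sheaves).

\begin{proposition}
\label{pPower}
Let $(B,o)$ be a family of Steiner $r$--representations of surfaces of degree $d$ satisfying properties (1) and (2) of Lemma \ref{lFamily}.

If $\cE:=\coker(\varphi_o)$ and $\cE^D$ are $m$--regular for an integer $m\ge1$, then
$$
\binom{d+3}3-1\le2mr^2d^2+r^2d\binom{3m}2.
$$
\end{proposition}
\begin{proof}
Set $F:=F_o$. Each $\varphi_b$ is injective, hence the cokernels form a flat family and we have the Kodaira--Spencer map $T_oB\to\Ext^1\big(\cE,\cE\big)$. If $v\in T_oB$ is mapped to $G\in S_d$, then the zeroth Fitting ideal of the corresponding deformation of $\cE$ is generated by $F^r+\varepsilon rF^{r-1}G$. If the deformation is trivial, then this ideal is also generated by $F^r$, whence $G\in\bC F$. Thus property (2) implies
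\begin{equation}
\label{LowerExt}
\ext^1\big(\cE,\cE\big)\ge\binom{d+3}3-1.
\end{equation}

We now bound the same number from above. Let $t:=2m-2$. We have
$$
\Ext^i\big(\cE,\cE(t)\big)\cong\bH^{i-1}\big((\cE^D\Lotimes\cE)(t+1)\big),
$$
which vanishes for $i\ge2$ by Lemma \ref{lTensor}. By equalities \eqref{Instanton}, the class of both $\cE$ and $\cE^D$ in the Grothendieck group of $\p3$ is $rd[\cO_H]-k[\cO_x]$, where $H$ is a plane and $x$ a point. The square of this class is $r^2d^2[\cO_L]$, where $L$ is a line. Therefore
\begin{equation}
\label{ChiExt}
\ext^1\big(\cE,\cE(t)\big)-\hom\big(\cE,\cE(t)\big)=r^2d^2(t+2)=2mr^2d^2.
\end{equation}

The sheaf $\cE(m)$ is globally generated and it has length $r$ at the generic point of $X$. Hence there is a morphism $\cO_{\p3}(-m)^{\oplus r}\to\cE$ whose cokernel is supported on a set $Z$ of dimension at most one. A general form of degree $t$ gives an exact sequence
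\begin{equation}
\label{seqQ}
0\longrightarrow\cE\longrightarrow\cE(t)\longrightarrow\cQ\longrightarrow0,
\end{equation}
where $\cQ$ is either zero or of pure dimension one, and its support meets $Z$ in a finite set. By purity, no sheaf supported on $Z$ has non--zero morphisms to $\cE$ or to $\cQ$. Since $h^1\big(\cE(m)\big)=0$, we deduce
\begin{equation}
\label{BoundHom}
\begin{aligned}
\hom\big(\cE,\cE\big)+\hom\big(\cE,\cQ\big)&\le rh^0\big(\cE(m)\big)+rh^0\big(\cQ(m)\big)\\
&=rh^0\big(\cE(3m-2)\big)=r\chi(\cE(3m-2))\le r^2d\binom{3m}2.
\end{aligned}
\end{equation}
Applying $\Hom\big(\cE,\cdot\big)$ to sequence \eqref{seqQ}, we see that $\ext^1\big(\cE,\cE\big)$ is at most the sum of the left hand sides of \eqref{ChiExt} and \eqref{BoundHom}. The statement then follows from inequality \eqref{LowerExt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tPower}]
If $r$ is even, then the direct sum of $r/2$ copies of the representation in Theorem \ref{tUpper} has size $r\sigma(d)/2$.

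For the lower bound, assume that the set $\Sigma$ of Lemma \ref{lFamily} is dense for some $k$ with $2k\le d^2/(784r^4)$, and let $\cE$ be as in Proposition \ref{pPower}. Then $\cE$ and $\cE^D$ are $m$--regular for an integer $1\le m\le d/(14r^2)$. Indeed, we can take $m=1$ if $k=0$, and we apply Proposition \ref{pRegularity} otherwise. Proposition \ref{pPower} gives
$$
\frac{d^3}6<2mr^2d^2+\frac92m^2r^2d\le\left(\frac17+\frac9{392}\right)d^3=\frac{65}{392}d^3<\frac{d^3}6,
$$
a contradiction.
\end{proof}

The constant $1/1000$ in Theorem \ref{tLower} is unlikely to be optimal. Proposition \ref{pRestriction} suggests the following question, which we leave open.

\begin{question}
Is the minimal size of a Steiner pfaffian representation of the general surface of degree $d$ asymptotic to $d^2/3$?
\end{question}

\section{Steiner pfaffian representations of hypersurfaces in $\p5$}
\label{sFourfold}
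In this last section we show that Theorem \ref{tUpper} has no analogue for fourfolds, whatever size is allowed.

\begin{proof}[Proof of Theorem \ref{tFourfold}]
Let $\cE$ be the cokernel of a Steiner pfaffian representation of $X$ of size $s=2d+2k$. By Lemma \ref{lSkew} it is a rank two bundle with $c_1(\cE)=(d-1)h$. Set $\Delta:=4c_2(\cE)-c_1(\cE)^2\in H^4(X,\bQ)$ and $y:=h/2$. Sequence \eqref{seqSteiner} shows that $\cF(-3)$ and $\cF^\vee(-2)$ have no cohomology on $\p5$, hence $\chi(\cE(-2))=0$. The Hirzebruch--Riemann--Roch theorem gives
\begin{align*}
0&=\int_X\left(2-\frac\Delta4+\frac{\Delta^2}{192}\right)e^y\left(\frac y{\sinh y}\right)^6\frac{\sinh(dy)}{dy}\\
&=\int_X\left(2-\frac\Delta4+\frac{\Delta^2}{192}\right)\left(1+\frac{d^2-3}{24}h^2+\frac{d^4-10d^2+9}{1920}h^4\right),
\end{align*}
because odd powers of $h$ do not contribute. In terms of the algebraic class $\theta:=\Delta-(d^2-3)h^2$, this equality becomes
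$$
5\theta^2=4d(d^4-5d^2+9).
$$
Restricting the representation to a general $\p3$ and using equality \eqref{Discriminant}, we also find
$$
\theta h^2=2s-\frac23d(d^2+2).
$$
By the Hodge--Riemann relations the intersection form is positive definite on the rational classes of type $(2,2)$ on $X$. Hence $(\theta h^2)^2\le d\,\theta^2$, with equality if and only if $\theta\in\bQ h^2$. This is inequality \eqref{BoundFourfold}.

Assume that $5(d^4-5d^2+9)$ is not a square, so that $d\ge4$. Then equality cannot hold in \eqref{BoundFourfold}, hence $\theta\not\in\bQ h^2$. By the Noether--Lefschetz theorem in higher dimension (see \cite{Del}), on a very general hypersurface of degree $d\ge3$ in $\p5$ each algebraic class of codimension two lies in $\bQ h^2$. Thus the very general $X$ has no Steiner pfaffian representation. Inequality \eqref{BoundFourfold} leaves only finitely many values of $k$, so the smooth hypersurfaces having such a representation form a constructible set by Lemma \ref{lFamily}. This set is therefore not dense.

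Finally, the polynomial $5(d^4-5d^2+9)$ has four distinct roots, hence it takes a square value at only finitely many integers by Siegel's theorem on integral points (see \cite[Part D]{Hi--Si}).
\end{proof}

\begin{remark}
The number $5(d^4-5d^2+9)$ is a square, for example, when $d=2,3,6,11$. For $d=2$ equality in \eqref{BoundFourfold} is attained by the representation of size $6$ in \cite[Example 7.1]{An--Ca2}. For $d=3$ inequality \eqref{BoundFourfold} gives $k\le7$, and we refer to \cite{C--F--G} for the link between instanton bundles and special cubic fourfolds. Our argument does not decide whether the general fourfold of an exceptional degree $d\ge3$ has a Steiner pfaffian representation.
\end{remark}

\end{document}
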